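\documentclass{amsbook}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\mV}{\mathcal V}
\newcommand{\mU}{\mathcal U}
\newcommand{\mW}{\mathcal W}
\newcommand{\mK}{\mathcal K}
\newcommand{\mT}{\mathcal T}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\frontmatter

\title{Time-periodic flame fronts for the Michelson--Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

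\begin{abstract}
We consider the Michelson--Sivashinsky equation for a wrinkled premixed flame, on a periodic domain and without forcing. The unsteady motion seen in simulations of wide flames is attributed to noise, and exact solutions are expected to settle into steady propagation. We prove that on every sufficiently wide domain some solutions do not: there are real analytic fronts whose shape oscillates periodically for all time. In particular, the equation has no strict Lyapunov functional. The fronts consist of three crests coupled to a weak ripple. The equation for the ripple is triangular in Fourier variables. This lets us reduce the dynamics, uniformly in the width of the domain, to an explicit planar system with a nondegenerate Hopf bifurcation.
\end{abstract}

\maketitle
\tableofcontents

\mainmatter

\chapter{Introduction}

This paper is concerned with the long time motion of a premixed flame that is wrinkled by the thermal expansion of the burning gas. When the expansion is weak, the displacement $\phi(x,t)$ of the front from a plane obeys the Michelson--Sivashinsky equation \cite{S77,MS77}
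\begin{equation}\label{MS}
\phi_t+\frac12\phi_x^2=\nu\phi_{xx}+\Lambda\phi,\qquad x\in\T=\R/2\pi\mathbb Z.
\end{equation}
Here $\Lambda$ is the Fourier multiplier $|k|$, which produces the Darrieus--Landau instability. The term $\nu\phi_{xx}$, with $\nu>0$, describes the effect of curvature on the burning velocity. A perturbation of the flat front with wavenumber $k$ grows at the rate $|k|-\nu k^2$, so that $1/\nu$ is the width of the domain measured in neutral wavelengths. Even solutions describe a flame in the channel $0<x<\pi$ with Neumann conditions at the walls.

A large family of exact solutions goes back to Lee and Chen \cite{LC82} and to Thual, Frisch and H\'enon \cite{TFH85}. These are the \emph{pole solutions}
\begin{equation}\label{poles}
\phi(x,t)=C(t)-2\nu\sum_{j=1}^M\log\big(\cosh y_j(t)-\cos(x-x_j(t))\big),
\end{equation}
for which \eqref{MS} becomes an ordinary differential equation for the poles $x_j\pm iy_j$ of $\phi_x$. A pole close to the real axis appears on the front as a sharp crest. The poles attract each other horizontally and repel each other vertically. They therefore tend to line up above one point, and once they are aligned their motion is a gradient flow \cite{TFH85}. Its equilibria are steadily propagating fronts with a single crest.

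The steady fronts have been studied in detail. Their bifurcations were analyzed in \cite{R87}, and the linear stability of the single-crested ones in \cite{VM00}. Many further steady fronts with several crests were found in \cite{GM03,D06}. Less is known about the dynamics away from these states. Granero-Belinch\'on and Hunter \cite{GH15} proved global existence, analyticity and the existence of a compact attractor for a class of equations that contains the equation for $\phi_x$. Their result does not say which motions occur on the attractor.

In simulations of moderately wide domains the front becomes steady. In wider domains it does not, and small crests keep appearing at irregular times \cite{GS90,RAS98}. This behavior has been traced to the extreme sensitivity of the steady front to noise, including round-off error \cite{J89,OGKP97,K03}. The resulting picture is that unsteadiness is imposed from outside, and that the unforced equation relaxes to a steady front. This would set \eqref{MS} apart from the Kuramoto--Sivashinsky equation, for which periodic orbits and chaos have been established with computer assistance \cite{Z04,WZ20}. To our knowledge, the following basic question has remained open.
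\begin{center}
\emph{Does every solution of \eqref{MS} approach the set of steadily propagating fronts?}
\end{center}

In this paper we show that the answer is negative on every sufficiently wide domain. For all small $\nu$ we construct solutions whose shape is a nonconstant periodic function of time. They are pole solutions, so the pole equations of \cite{TFH85} have periodic orbits as well. The precise statements are in Chapter \ref{main}. They concern special solutions, and they do not decide whether \emph{generic} solutions become steady.

The oscillation has a simple mechanism. Three equally spaced crests form an equilibrium, which is unstable because the crests attract each other. When $1/\nu$ is close to $n+6$, with $n$ a large multiple of $3$, this front also carries an almost neutral ripple with top wavenumber $n$. The ripple can pin the crests, and the position of the crests on the ripple determines whether the ripple grows or decays. Place the crests at $0$ and $\pm(2\pi/3+\theta/n)$, and let $\rho$ and $\mu$ be the rescaled amplitude of the ripple and the rescaled distance to the resonance. We will prove that, to leading order,
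\begin{equation}\label{limit}
\theta'=\theta-\rho\sin\theta,\qquad \rho'=\frac1n\,\rho\big(\mu-\rho(1+2\cos\theta)\big).
\end{equation}
Near the threshold at which the pinning is lost, this system has a Hopf bifurcation.

The difficulty is to justify \eqref{limit}. The ripple consists of $n$ further pairs of poles, so the dimension of the system grows as the approximation improves. Below the neutral wavenumber there are $n-1$ unstable modes. Their coupling to the crests is as large as their growth rates, and it amplifies the neutral mode by a factor of order $n^3$. It cannot be treated as a perturbation.

To handle this coupling we use an idea of Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS23}, developed further in \cite{GGPS23b,GGHPS26}. They observed that, for a Muskat bubble, the destabilizing gravity term is essentially upper triangular in Fourier variables. They then diagonalized the linearized system explicitly, with bounds that hold however strong gravity is. We find the same structure in the nonlinear equation for the ripple, once the crests have been factored out. In \cite{GGPS23} it is used to prove decay. Here it gives the neutral mode in closed form, and it lets us eliminate the unstable modes one at a time with bounds that are uniform in $n$. The other ingredients are classical. The invariant surface is obtained by solving its invariance equation along characteristics, in the spirit of \cite{Sa65,F79}, and the bifurcation is a singular Hopf bifurcation in the sense of \cite{BE86,KS01}.

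\section{Outline}
Chapter \ref{formulation} separates the crests from the ripple and derives the triangular system. Chapter \ref{main} fixes the notation and states the results. In Chapter \ref{triangular} we estimate the triangular system and compute its neutral mode, and in Chapter \ref{apriori} we bound the nonlinear terms. Chapter \ref{reduction} constructs the invariant surface and identifies the dynamics on it. Chapter \ref{hopf} analyzes the Hopf bifurcation and completes the proofs.

\chapter{Pole dynamics formulation}\label{formulation}

In this chapter we derive an exact finite dimensional system whose solutions solve \eqref{MS}. Section \ref{sec:param} introduces the unknowns, Section \ref{sec:fourier} computes the equation for the ripple in Fourier variables, and Section \ref{sec:system} rescales the result.

\section{Parametrization}\label{sec:param}

Set $\psi=e^{-\phi/(2\nu)}$ and $\tau=\nu t$, and let a dot denote the derivative in $\tau$. Then \eqref{MS} is equivalent to
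\begin{equation}\label{psi}
\dot\psi=\psi_{xx}+\nu^{-1}\psi\,\Lambda\log\psi .
\end{equation}
We look for solutions of the form $\psi=e^{c(\tau)}BQ$. The factor $B$ describes the crests:
\[
B(x)=\prod_{\zeta\in\mZ}2\sin\frac{x-\zeta}{2},\qquad \mZ=\{\pm iy_0,\ X\pm iy_1,\ -X\pm iy_1\},
\]
where $y_0,y_1>0$ and $0<X<\pi$. It is even and positive on $\R$. We write $x_0=0$, $x_1=X$ and $\zeta_k=x_k+iy_k$ for $k=0,1$. The factor $Q$ describes the ripple:
\[
Q(x)=\sum_{|l|\le n}Q_le^{ilx},\qquad Q_l=Q_{-l}\in\R,\qquad Q_0=1 .
\]
We assume that $Q$ does not vanish on $\R\cup\mZ$, and we set $U=Q_x/Q$. For $\zeta\in\mZ$ define
\begin{equation}\label{V}
\mV(\zeta)=-\sum_{\zeta'\in\mZ\setminus\{\zeta\}}\cot\frac{\zeta-\zeta'}{2}-\frac i\nu\sgn(\imag\zeta)-2U(\zeta).
\end{equation}

\begin{prop}\label{split}
Let $\gamma$ be a real function of $\tau$. Suppose that $\dot c=3/\nu-9+\gamma$, that $\dot\zeta=\mV(\zeta)$ for all $\zeta\in\mZ$, and that
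\begin{equation}\label{Qeq}
\dot Q=Q_{xx}+\nu^{-1}Q\,\Lambda\log Q+\sum_{\zeta\in\mZ}\cot\frac{x-\zeta}{2}\,\big(Q_x-U(\zeta)Q\big)-\gamma Q .
\end{equation}
Then $\psi=e^cBQ$ solves \eqref{psi}.
\end{prop}

\begin{proof}
Write $\kappa_\zeta=\cot\frac{x-\zeta}2$. We have $B_x/B=\frac12\sum\kappa_\zeta$ and $\dot B/B=-\frac12\sum\dot\zeta\,\kappa_\zeta$. Moreover,
\[
\frac{B_{xx}}{B}=-9+\frac12\sum_\zeta\kappa_\zeta\sum_{\zeta'\ne\zeta}\cot\frac{\zeta-\zeta'}{2},\qquad
\Lambda\log B=3+\frac i2\sum_\zeta\sgn(\imag\zeta)\,\kappa_\zeta .
\]
The first identity holds because both sides are periodic, have the same simple poles and residues, and tend to $-9$ as $\imag x\to\pm\infty$. The second follows from
\[
\log(2\cosh y-2\cos x)=y-2\sum_{k\ge1}\frac{e^{-ky}}{k}\cos kx .
\]
The equation for the zeros therefore gives
\[
\frac{\dot B}{B}=\frac{B_{xx}}B+\frac1\nu\Lambda\log B-\Big(\frac3\nu-9\Big)+\sum_\zeta U(\zeta)\kappa_\zeta .
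\]
Adding $\dot c$ and $\dot Q/Q$, we obtain \eqref{psi} divided by $\psi$.
\end{proof}

Since $\mV(-\zeta)=-\mV(\zeta)$ and $\mV(\bar\zeta)=\overline{\mV(\zeta)}$, the six equations for the zeros reduce to
\begin{equation}\label{Xy}
\dot X=\real\mV(\zeta_1),\qquad \dot y_k=\imag\mV(\zeta_k),\quad k=0,1 .
\end{equation}
For the same reason, the right side of \eqref{Qeq} is real and even.

\section{The triangular system in Fourier variables}\label{sec:fourier}

Let $v_j$ be the Fourier coefficients of $\log Q$. Define $\lambda$ and the real numbers $\sigma_j$, $e_j$ by
\begin{equation}\label{coeffs}
\frac1\nu=n+6+\lambda,\qquad \sigma_j=\sum_{\zeta\in\mZ}e^{ij\zeta},\qquad e_j=\frac{2jv_j}{\nu}+2\sum_{\zeta\in\mZ}U(\zeta)\sin j\zeta .
\end{equation}

\begin{prop}\label{fourier}
The right side of \eqref{Qeq} is a trigonometric polynomial of degree at most $n$, and \eqref{Qeq} is equivalent to
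\begin{equation}\label{Ql}
\dot Q_l=l(n+\lambda-l)Q_l-\sum_{j=1}^{n-l}\big(2(l+j)\sigma_j-e_j\big)Q_{l+j}-\gamma Q_l,\qquad 0\le l\le n .
\end{equation}
\end{prop}

\begin{proof}
We have $\Lambda\log Q=-iQ_x/Q+2\sum_{j\ge1}jv_je^{-ijx}$. Hence the $l$-th Fourier coefficient of $Q\Lambda\log Q$ is
\[
lQ_l+2\sum_{j\ge1}jv_jQ_{l+j}.
\]
Next, $P=Q_x-U(\zeta)Q$ vanishes at $\zeta$, so $\kappa_\zeta P$ is a trigonometric polynomial. We compute its coefficients on a line $\imag x<\imag\zeta$, where $\kappa_\zeta=i\big(1+2\sum_{j\ge1}e^{ij(\zeta-x)}\big)$. The $l$-th one is
\[
i\big(il-U(\zeta)\big)Q_l+2i\sum_{j\ge1}e^{ij\zeta}\big(i(l+j)-U(\zeta)\big)Q_{l+j}.
\]
Both expressions vanish for $l>n$. Since $U$ is odd and $\mZ=-\mZ$, we have $\sum U(\zeta)=0$ and $\sum U(\zeta)e^{ij\zeta}=i\sum U(\zeta)\sin j\zeta$. Summing over the six zeros gives \eqref{Ql}. The negative frequencies follow by evenness.
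\end{proof}

Equation \eqref{Ql} with $l=0$ shows that the normalization $Q_0=1$ is preserved if we choose
\begin{equation}\label{gamma}
\gamma=-\sum_{j=1}^n(2j\sigma_j-e_j)Q_j ,
\end{equation}
which we do from now on.

\section{Evolution system}\label{sec:system}

Throughout the paper $n$ is a large multiple of $3$. Let
\begin{equation}\label{beta}
h(r)=\frac{r\cosh r-\sinh r}{2},\qquad \beta=\frac2{81}\int_0^1h(r)\cosh(1-r)\,dr .
\end{equation}
Since $h>0$ on $(0,\infty)$, we have $\beta>0$. We number the modes from the top,
\[
a_m=(n-m)Q_{n-m},\qquad 0\le m\le n-1,
\]
and we define $\theta,\rho,\mu,\xi_0,\xi_1$ by
\begin{equation}\label{scaling}
X=\frac{2\pi}3+\frac\theta n,\qquad a_0=-\frac{2\rho}{\beta n^5},\qquad \lambda=\frac{4\mu}{n^2},\qquad y_k=\nu(1+\xi_k).
\end{equation}
In particular $e^{inX}=e^{i\theta}$. With $l=n-m$, equations \eqref{Xy} and \eqref{Ql} become
\begin{equation}\label{system}
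\left\{
\begin{aligned}
\dot\theta&=4f,\qquad \dot\rho=\frac4n\,g,\\
\dot a_m&=l\Big(ma_m-2\sum_{j=1}^m\sigma_ja_{m-j}-N_m\Big),&&1\le m\le n-1,\\
\dot\xi_k&=-n^2(\xi_k-R_k),&&k=0,1,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{terms}
\begin{aligned}
f&=\frac n4\real\mV(\zeta_1),&
g&=\rho\Big(\mu-\frac{n\gamma}{4}\Big),\\
N_m&=\Big(\frac\gamma l-\lambda\Big)a_m-\sum_{j=1}^m\frac{e_j\,a_{m-j}}{l+j},\qquad&
R_k&=\xi_k+\frac{\imag\mV(\zeta_k)}{\nu n^2}.
\end{aligned}
\end{equation}
This is an autonomous real analytic system with parameter $\mu$. No approximation has been made.

\chapter{Notation and main results}\label{main}

Section \ref{sec:notation} introduces the norm used in all the estimates. The theorems are stated in Section \ref{sec:results}.

\section{Notation}\label{sec:notation}

Let $\theta_*$ be the solution of $\tan\theta=\theta$ in $(2\pi,5\pi/2)$, and set
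\begin{equation}\label{star}
\rho_*=\frac{\theta_*}{\sin\theta_*}=\sqrt{1+\theta_*^2},\qquad \mu_*=\rho_*+2 .
\end{equation}
We write $p=(\theta,\rho,\mu)$, and we denote by $\mU\subset\R^3$ the closed unit ball centered at $p_*=(\theta_*,\rho_*,\mu_*)$. Note that $\theta>0$ and $\rho>0$ on $\mU$.

Let $\mW$ be the space of complex functions on $\mU$ of class $W^{8,\infty}$, with the norm
\[
\|F\|=\sum_{|\alpha|\le8}\frac1{\alpha!}\|\partial^\alpha F\|_{L^\infty(\mU)} .
\]
It is a Banach algebra, with $\|FG\|\le\|F\|\|G\|$. Its closed balls are compact in $C^7(\mU)$. By \eqref{coeffs} and \eqref{scaling}, the quantities $\nu$, $\lambda$, $X$ and $a_0$ are elements of $\mW$.

Given $K\ge\|2\rho/\beta\|$, we let $\mK$ be the set of tuples $H=(a_1,\dots,a_{n-1},\xi_0,\xi_1)$ of real functions in $\mW$ such that
\begin{equation}\label{K}
\|a_m\|\le Kn^{-5}(m+1)^3,\qquad \|\xi_k\|\le\frac1n .
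\end{equation}
The first bound then also holds for $m=0$. For $H\in\mK$, we regard every quantity of Chapter \ref{formulation} as a function on $\mU$ by evaluating it at $(p,H(p))$.

Constants $C$ are absolute, and constants $C_K$ may depend on $K$. Neither depends on $n$. The symbols $O(\cdot)$ and $O_K(\cdot)$ denote the corresponding bounds in the norm of $\mW$, unless we state that they are pointwise. Finally, $1_{3|j}$ equals $1$ if $3$ divides $j$, and $0$ otherwise.

\section{Main results}\label{sec:results}

\begin{defn}
A smooth solution of \eqref{MS} on $\T\times\R$ is \emph{pulsating} if there are $T>0$ and $V\in\R$ such that
\[
\phi(x,t+T)=\phi(x,t)-VT\qquad\text{for all }x,t,
\]
and if the profiles $\phi_x(\cdot,t)$, $t\in\R$, are not all translates of one another.
\end{defn}

The second condition excludes steady fronts and fronts that only drift sideways.

\begin{thm}\label{thm:main}
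There exist $\nu_0>0$ and $c_0>0$ such that, for every $0<\nu<\nu_0$, equation \eqref{MS} has a pulsating solution that is real analytic and even in $x$. In fact it has at least $c_0/\nu$ such solutions, with pairwise different minimal spatial periods.
\end{thm}

These solutions are rescaled copies of the ones produced by the following bifurcation.

\begin{thm}\label{thm:hopf}
For every sufficiently large multiple $n$ of $3$ there are numbers $0<\nu_n'<\nu_n$, with
\[
\frac1{\nu_n}=n+6+\frac{4\mu_*+o(1)}{n^2}\qquad\text{as }n\to\infty,
\]
such that the following holds. For every $\nu\in(\nu_n',\nu_n)$, equation \eqref{MS} has a real analytic, even, pulsating solution with minimal spatial period $2\pi$. It has the form \eqref{poles} with $M=n+3$. Its mean speed and its period are
\[
V=2\nu M(1-\nu M),\qquad T=\big(1+o(1)\big)\frac{\pi n^{3/2}}{2\sqrt2\,\theta_*}.
\]
\end{thm}

\begin{remark}
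The slopes $\phi_x(\cdot,t)$ of a pulsating solution form a compact set, which contains no steady or drifting profile by uniqueness. Hence Theorem \ref{thm:main} answers the question of the introduction, both for periodic and for Neumann boundary conditions. It also shows that, for $\nu<\nu_0$, no functional of $\phi_x$ can be nonincreasing along all solutions and constant only along steady or drifting ones. In particular, the equation for $\phi_x$ is not a gradient flow in any metric.
\end{remark}

\begin{remark}
The oscillations that we construct have small amplitude, and we do not compute $\nu_0$. We make no claim of stability. Since $n-1$ modes in \eqref{system} have positive growth rates, we expect these solutions to be unstable. We do not decide whether generic solutions converge to the single-crested front, nor whether the attractor contains chaotic orbits.
\end{remark}

\chapter{Estimates for the triangular system}\label{triangular}

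This chapter treats the linear part of the equations for $a_m$ in \eqref{system}. Lemma \ref{back} bounds its solutions uniformly in $n$. Proposition \ref{neutral} computes the effect of the neutral mode on the crests.

\section{Back substitution}

We first record the size of the coupling coefficients.

\begin{lemma}\label{sigma}
There is an absolute constant $C_0$ such that, if $\|\xi_0\|,\|\xi_1\|\le1/n$, then for $\zeta\in\mZ$ and $1\le j\le n$,
\[
\|e^{\pm ij\zeta}\|\le C_0,\qquad 2\|\sigma_j\|\le12\cdot1_{3|j}+C_0\frac jn .
\]
\end{lemma}

\begin{proof}
Each zero can be written as $\zeta=2\pi k/3+\delta/n$ with $\|\delta\|\le C$ and $k\in\{-1,0,1\}$, and each value of $k$ occurs twice. We have $\|e^{\pm ij\delta/n}-1\|\le e^{C}j/n$. Since $2\sum_{|k|\le1}e^{2\pi ijk/3}=6\cdot1_{3|j}$, both bounds follow.
\end{proof}

It is important that the leading coefficient is present only for every third $j$. This is what gives the exponent $3$ in the next lemma, which is the true rate of growth of the neutral mode.

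\begin{lemma}\label{back}
There is an absolute constant $C_1\ge1$ with the following property. Suppose that $u_0,\dots,u_{n-1}$ and $D$ are nonnegative numbers such that
\begin{equation}\label{majorant}
mu_m\le\sum_{j=1}^m\Big(12\cdot1_{3|j}+C_0\frac jn\Big)u_{m-j}+D(m+1)^{7/2},\qquad 1\le m\le n-1 .
\end{equation}
Then $u_m\le C_1(u_0+D)(m+1)^3$ for $0\le m\le n-1$.
\end{lemma}

\begin{proof}
Let $S_m=u_m+u_{m-3}+u_{m-6}+\cdots$, where terms with a negative index are zero. Dividing \eqref{majorant} by $m$ gives
\begin{equation}\label{um}
u_m\le\frac{12}mS_{m-3}+\frac{C_0}n\big(S_{m-1}+S_{m-2}+S_{m-3}\big)+2D(m+1)^{5/2}.
\end{equation}
The numbers $W_m=(m+3)(m+6)(m+9)(m+12)$ increase with $m$. They satisfy $W_m\ge(m+1)^4$ and $(1+12/m)W_{m-3}=W_m$. Set $E_m=\max_{0\le k\le m}S_k/W_k$. Since $S_m=S_{m-3}+u_m$, we obtain from \eqref{um} that
\[
E_m\le\Big(1+\frac{3C_0}n\Big)E_{m-1}+2D(m+1)^{-3/2}.
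\]
Hence $E_m\le e^{3C_0}(u_0+4D)$ for all $m\le n-1$. We substitute $S_k\le E_mW_k$ into \eqref{um} and use $m\le n$ to conclude.
\end{proof}

\section{The neutral mode}

The linear part of \eqref{system} vanishes on multiples of the vector $(b_m)$ defined by
\begin{equation}\label{bm}
b_0=1,\qquad mb_m=2\sum_{j=1}^m\sigma_jb_{m-j},\quad m\ge1 .
\end{equation}

\begin{prop}\label{neutral}
Suppose that $\|\xi_0\|,\|\xi_1\|\le1/n$ and that $n$ is large. Then for $k=0,1$, pointwise and uniformly on $\mU$,
\[
2\sum_{m=0}^{n-1}b_m\,e^{i(n-m)x_k}\cosh\big((n-m)y_k\big)=n^4e^{inx_k}\big(\beta+O(1/n)\big).
\]
\end{prop}

\begin{proof}
For $G(z)=\sum_{m\ge0}b_mz^m$, the recurrence \eqref{bm} reads $zG'=2G\sum_{j\ge1}\sigma_jz^j$. Therefore
\[
G(z)=\prod_{\zeta\in\mZ}\big(1-ze^{i\zeta}\big)^{-2}.
\]
This function decays at infinity, so $b_m$ is minus the sum of the residues of $G(z)z^{-m-1}$ at the poles of $G$.

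Put $x_{-1}=-X$. The poles lie in three groups, near the points $e^{-ix_k}$ with $|k|\le1$. We enclose the $k$-th group by the curve $z=e^{-ix_k-s/n}$, $|s|=2$. Recall that $ny_0$ and $ny_1$ equal $1+O(1/n)$. On this curve, the two zeros with real part $x_k$ contribute the factor $n^4(s^2-1)^{-2}(1+O(1/n))$ to $G$. The other four contribute
\[
\big((1-e^{2\pi i/3})(1-e^{-2\pi i/3})\big)^{-4}+O(1/n)=\frac1{81}+O(1/n).
\]
We have $dz/z=-ds/n$ and
\[
\frac1{2\pi i}\oint_{|s|=2}\frac{e^{rs}}{(s^2-1)^2}\,ds=h(r).
\]
It follows that, uniformly for $0\le m\le n$,
\[
b_m=\frac{n^3}{81}\,h\Big(\frac mn\Big)\sum_{|k'|\le1}e^{imx_{k'}}+O(n^2).
\]
The sum in the statement is thus equal to
\[
\frac{2n^3}{81}e^{inx_k}\sum_{|k'|\le1}\ \sum_{m=0}^{n-1}e^{im(x_{k'}-x_k)}\,h\Big(\frac mn\Big)\cosh\Big(1-\frac mn\Big)+O(n^3).
\]
For $k'\ne k$ the difference $x_{k'}-x_k$ stays away from $2\pi\mathbb Z$, and summation by parts shows that the inner sum is $O(1)$. For $k'=k$ the inner sum is a Riemann sum, equal to $81\beta n/2+O(1)$ by \eqref{beta}. This completes the proof.
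\end{proof}

\chapter{\emph{A priori} estimates on the nonlinear terms}\label{apriori}

Here we estimate the terms \eqref{terms} on the set $\mK$. To leading order, the ripple acts on $\theta$ and $\rho$ only through the two quantities
\begin{equation}\label{Z}
Z_k=2\sum_{l=1}^nlQ_l\,e^{ilx_k}\cosh(ly_k),\qquad k=0,1 .
\end{equation}

\begin{prop}\label{nonlinear}
Let $H\in\mK$, and let $n$ be large depending on $K$. Then $Q$ has no zeros in the strip $|\imag x|\le2/n$, which contains $\mZ$, and
\begin{equation}\label{NR}
\|N_m\|\le C_K\frac{\log n}{n}\,n^{-5}(m+1)^3,\qquad \|R_k\|\le\frac{C_K}{n^2},\qquad \|f\|+\|g\|\le C_K .
\end{equation}
Moreover,
\begin{equation}\label{fg}
\begin{aligned}
f&=\theta+\frac n2\imag Z_1+O_K(1/n),\\
g&=\rho\Big(\mu+\frac n2\big(Z_0+2\real Z_1\big)\Big)+O_K(1/n).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{K},
\begin{equation}\label{Qsmall}
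\|lQ_l\|\le Kn^{-2}\quad(1\le l\le n),\qquad \sum_{l=1}^n\|Q_l\|\le C_Kn^{-2}\log n .
\end{equation}
Hence $|Q-1|<1/2$ in the strip. Together with Lemma \ref{sigma}, these bounds give, for $\zeta\in\mZ$,
\[
Q(\zeta)=1+O_K(n^{-2}\log n),\qquad Q_x(\zeta)=O_K(1/n),\qquad Z_k=O_K(1/n).
\]
Therefore
\begin{equation}\label{U}
U(\zeta)=Q_x(\zeta)+O_K(n^{-3}\log n)=O_K(1/n).
\end{equation}

By the Neumann series, the norms of the Fourier coefficients of $1/Q$ have sum at most $2$. Since $ijv_j$ is the $j$-th coefficient of $Q_x\cdot(1/Q)$, we get $\|jv_j\|\le2Kn^{-2}$. Thus $\|e_j\|\le C_K/n$ for $1\le j\le n$. We also have
\[
\sigma_l=2\cosh(ly_0)+4\cos(lX)\cosh(ly_1),\qquad\text{so that}\qquad\sum_{l=1}^nl\sigma_lQ_l=Z_0+2\real Z_1 .
\]
From \eqref{gamma} and \eqref{Qsmall} we conclude that
\[
\gamma=-2\big(Z_0+2\real Z_1\big)+O_K(n^{-3}\log n)=O_K(1/n).
\]
This proves the formula for $g$. It also proves the bound for $N_m$, because $\|\lambda\|\le Cn^{-2}$ and $\sum_{j=1}^m(l+j)^{-1}\le\log n$.

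We turn to the crests. In \eqref{V} with $\zeta=\zeta_k$, the term $\zeta'=\bar\zeta_k$ contributes $i\coth y_k$. For each of the other four zeros, $(\zeta_k-\zeta')/2$ has imaginary part $O(1/n)$, and its real part is within $O(1/n)$ of $\pi/3$ or $2\pi/3$ modulo $\pi$. Its cotangent therefore has imaginary part $O(1/n)$, and real part equal to the cotangent of the real part up to $O(n^{-2})$. It follows that
\[
\imag\mV(\zeta_k)=\frac1{y_k}-\frac1\nu+O_K(1/n)=-\frac{\xi_k}{\nu(1+\xi_k)}+O_K(1/n).
\]
Since $n\nu=1+O(1/n)$ and $\|\xi_k\|\le1/n$, we obtain
\[
R_k=\xi_k-\frac{\xi_k}{(n\nu)^2(1+\xi_k)}+O_K(n^{-2})=O_K(n^{-2}).
\]
In the same way,
\[
\real\mV(\zeta_1)=-2\cot\frac X2-2\cot X+O(n^{-2})-2\real U(\zeta_1).
\]
The function $-2\cot(X/2)-2\cot X$ vanishes at $X=2\pi/3$ and has derivative $4$ there, so it equals $4\theta/n+O(n^{-2})$. Finally, $Q_x(\zeta_1)=-2\sum_llQ_l\sin(l\zeta_1)$ has real part $-\imag Z_1$. With \eqref{U}, this gives the formula for $f$. The bounds for $f$ and $g$ follow from \eqref{fg}.
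\end{proof}

\chapter{Reduction to a planar system}\label{reduction}

In this chapter we justify \eqref{limit}. Section \ref{sec:surface} constructs, for each $\mu$, an invariant surface of \eqref{system} that is a graph over the variables $(\theta,\rho)$. Section \ref{sec:limit} identifies the limit of the dynamics on it.

\section{The invariant surface}\label{sec:surface}

Fix a smooth function $\chi$ that is supported in the interior of $\mU$ and equals $1$ on the ball $\mU'$ of radius $1/2$ centered at $p_*$. For $H\in\mK$ consider the vector field on $\mU$
\[
\Xi=\chi\cdot\Big(4f,\ \frac4n\,g,\ 0\Big),
\]
and let $\Phi_s$ be its flow. By Proposition \ref{nonlinear}, the components of $\Xi$ have norm at most $C_K$.

\begin{lemma}\label{transport}
Let $n$ be large depending on $K$, let $d\ge n-1$, and let $F\in\mW$. Then the function
\[
\mT_d^\pm F=\int_0^\infty d\,e^{-ds}\,F\circ\Phi_{\pm s}\,ds
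\]
satisfies
\[
\Xi\cdot\nabla(\mT_d^\pm F)=\pm d\,\big(\mT_d^\pm F-F\big),\qquad \|\mT_d^\pm F\|\le\Big(1+\frac{C_K}n\Big)\|F\| .
\]
\end{lemma}

\begin{proof}
For $|s|\le1$, the variational equations and Gronwall's inequality show that the components of $\Phi_s-\mathrm{id}$ have norm at most $C_K|s|$. By the chain rule, $\|F\circ\Phi_s\|\le(1+C_K|s|)\|F\|$. The group property then gives $\|F\circ\Phi_s\|\le e^{C_K|s|}\|F\|$ for all $s$, and integration in $s$ gives the bound. The equation follows from $\Xi\cdot\nabla(F\circ\Phi_s)=\partial_s(F\circ\Phi_s)$ and an integration by parts.
\end{proof}

From now on we fix
\[
K=2C_1\|2\rho/\beta\|+1 .
\]

\begin{prop}\label{surface}
For all large $n$ there exists $H\in\mK$ such that, on $\mU$,
\begin{equation}\label{invariance}
\begin{aligned}
\Xi\cdot\nabla a_m&=l\Big(ma_m-2\sum_{j=1}^m\sigma_ja_{m-j}-N_m\Big),&&1\le m\le n-1,\\
\Xi\cdot\nabla\xi_k&=-n^2(\xi_k-R_k),&&k=0,1 .
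\end{aligned}
\end{equation}
Consequently, if $p(\tau)$ is a trajectory of $\Xi$ that stays in $\mU'$, then $(p(\tau),H(p(\tau)))$ solves \eqref{system}.
\end{prop}

\begin{proof}
Given $H\in\mK$, we compute $\Xi$, $\sigma_j$, $N_m$ and $R_k$ from $H$, and we define a new tuple $\tilde H$ as follows. We set $\tilde\xi_k=\mT^-_{n^2}R_k$ and $\tilde a_0=a_0$. Then, successively for $m=1,\dots,n-1$, we set
\begin{equation}\label{iterate}
\tilde a_m=\frac1m\,\mT^+_{lm}\Big(2\sum_{j=1}^m\sigma_j\tilde a_{m-j}+N_m\Big),\qquad l=n-m .
\end{equation}
This is possible because the system is triangular and $lm\ge n-1$. By Lemma \ref{transport}, a fixed point of the map $H\mapsto\tilde H$ solves \eqref{invariance}.

We claim that $\tilde H\in\mK$ for large $n$. By \eqref{NR}, $\|\tilde\xi_k\|\le C_Kn^{-2}\le1/n$. Put
\[
u_m=n^5\|\tilde a_m\|,\qquad Y=\max_{0\le m\le n-1}\frac{u_m}{(m+1)^3}.
\]
Lemma \ref{sigma}, Lemma \ref{transport} and \eqref{NR} give
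\[
mu_m\le\Big(1+\frac{C_K}n\Big)\Big[\sum_{j=1}^m\Big(12\cdot1_{3|j}+C_0\frac jn\Big)u_{m-j}+C_K\frac{\log n}n(m+1)^3\Big].
\]
The sum is at most $CY(m+1)^4$, and $(m+1)^4/n\le n^{-1/2}(m+1)^{7/2}$. Hence \eqref{majorant} holds with $D=C_Kn^{-1/2}(Y+1)$. Lemma \ref{back} yields
\[
Y\le C_1\|2\rho/\beta\|+C_Kn^{-1/2}(Y+1).
\]
For large $n$ this implies $Y\le K$, which proves the claim.

The set $\mK$ is nonempty, convex, and compact for the topology of uniform convergence. The map $H\mapsto\tilde H$ is continuous in this topology. Indeed, $\Xi$, $\sigma_j$, $N_m$ and $R_k$ depend continuously on $H$, and the fields $\Xi$ are uniformly Lipschitz. So the flows depend continuously on $H$, locally uniformly in $s$, and dominated convergence applies to the integrals defining $\tilde H$. Schauder's theorem provides a fixed point. The last statement follows from the chain rule, since $\chi=1$ on $\mU'$.
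\end{proof}

\section{The limiting system}\label{sec:limit}

For each large $n$ we choose a tuple $H$ as in Proposition \ref{surface}. We denote the corresponding functions $f$ and $g$ on $\mU$ by $f_n$ and $g_n$.

\begin{prop}\label{convergence}
As $n\to\infty$,
\[
f_n\to\theta-\rho\sin\theta,\qquad g_n\to\rho\big(\mu-\rho(1+2\cos\theta)\big)\qquad\text{in }C^7(\mU).
\]
\end{prop}

\begin{proof}
By \eqref{NR} the sequences are bounded in $\mW$, so it suffices to prove uniform convergence. All estimates in this proof are pointwise and uniform on $\mU$.

By \eqref{invariance} and \eqref{bm}, the differences $r_m=a_m-a_0b_m$ satisfy $r_0=0$ and
\[
mr_m-2\sum_{j=1}^m\sigma_jr_{m-j}=N_m+\frac1l\,\Xi\cdot\nabla a_m .
\]
By \eqref{K} and \eqref{NR}, the right side is bounded by
\[
C_Kn^{-5}(m+1)^3\Big(\frac{\log n}n+\frac1l\Big).
\]
Since $l(m+1)\ge n$, we have $1/l\le l^{-1/2}\le((m+1)/n)^{1/2}$. Thus $u_m=|r_m|$ satisfies \eqref{majorant} with $D=C_Kn^{-11/2}$, and Lemma \ref{back} gives
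\[
|a_m-a_0b_m|\le C_Kn^{-11/2}(m+1)^3 .
\]
We insert this into \eqref{Z}, where $lQ_l=a_{n-l}$. Proposition \ref{neutral} and \eqref{scaling} then show that
\[
nZ_k=a_0\,n^5e^{inx_k}\big(\beta+O(1/n)\big)+O_K(n^{-1/2})=-2\rho\,e^{inx_k}+O_K(n^{-1/2}).
\]
Since $e^{inx_0}=1$ and $e^{inx_1}=e^{i\theta}$, the result follows from \eqref{fg}.
\end{proof}

\chapter{Hopf bifurcation and time-periodic fronts}\label{hopf}

In this last chapter we study the dynamics on the invariant surface. In the time variable $4\tau=4\nu t$, with derivative denoted by a prime, it is given in $\mU'$ by
\begin{equation}\label{planar}
\theta'=f_n(\theta,\rho,\mu),\qquad \rho'=\frac1n\,g_n(\theta,\rho,\mu).
\end{equation}
Section \ref{sec:bif} finds periodic orbits of \eqref{planar}, and Section \ref{sec:end} proves the two theorems.

\section{Periodic orbits of the planar system}\label{sec:bif}

We use the Andronov--Hopf theorem in the following form \cite[Theorem 3.4.2 and (3.4.11)]{GuH83}. Consider a $C^5$ family of planar vector fields, depending on $\mu$, with a branch of equilibria. Suppose that the trace of the linearization vanishes at $\mu_0$ and has negative derivative there. Suppose also that at $\mu=\mu_0$ the system has the form
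\[
x'=w,\qquad w'=-\omega^2x+\sum_{2\le i+j\le3}c_{ij}x^iw^j+O\big(|x|^4+|w|^4\big),
\]
with $\omega>0$, and that
\begin{equation}\label{lyap}
\ell:=c_{21}+3\omega^2c_{03}+c_{11}\Big(c_{02}+\frac{c_{20}}{\omega^2}\Big)>0 .
\end{equation}
Then there is a nonconstant periodic orbit for every $\mu>\mu_0$ close to $\mu_0$. As $\mu\downarrow\mu_0$, the orbit shrinks to the equilibrium and its period tends to $2\pi/\omega$. The number $\ell/8$ is the coefficient (3.4.11) of \cite{GuH83} in the coordinates $(x,-w/\omega)$.

\begin{prop}\label{orbits}
For all large $n$ there are $\mu_n<\mu_n'$, with $\mu_n\to\mu_*$, such that the following holds. For every $\mu\in(\mu_n,\mu_n')$, system \eqref{planar} has a periodic orbit in $\mU'$ along which $\theta$ is not constant. Its period is $(1+o(1))\,2\pi\sqrt{n/2}\,/\theta_*$.
\end{prop}

\begin{proof}
At $p_*$ the limit of $f_n$ vanishes, and its $\rho$-derivative is $-\sin\theta_*\ne0$. By Proposition \ref{convergence}, for large $n$ we may therefore use $w=f_n$ in place of $\rho$ as a coordinate, on a neighborhood of $(\theta,w,\mu)=(\theta_*,0,\mu_*)$ that does not depend on $n$. The inverse changes of variables converge in $C^7$ to $\rho=(\theta-w)/\sin\theta$. System \eqref{planar} becomes
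\[
\theta'=w,\qquad w'=w\,\mA_n+\frac1n\,\mB_n,
\]
where $\mA_n=\partial_\theta f_n$ and $\mB_n=g_n\,\partial_\rho f_n$ are expressed in the variables $(\theta,w,\mu)$. These functions converge in $C^6$ to limits $\mA$ and $\mB$, which satisfy
\[
\mA(\theta,w)=A(\theta)+w\cot\theta,\qquad \mB(\theta,0,\mu)=\theta\big(\Psi(\theta)-\mu\big),
\]
with
\[
A(\theta)=1-\theta\cot\theta,\qquad \Psi(\theta)=\frac{\theta}{\sin\theta}+2\theta\cot\theta .
\]
We have
\[
A_\theta=\frac\theta{\sin^2\theta}-\cot\theta,\qquad A_{\theta\theta}=\frac{2A}{\sin^2\theta},\qquad \Psi_\theta=\frac A{\sin\theta}-2A_\theta .
\]
Since $\cot\theta_*=1/\theta_*$, the values at $\theta=\theta_*$ are
\begin{equation}\label{values}
\begin{aligned}
A&=0,&\quad A_\theta&=\theta_*,&\quad A_{\theta\theta}&=0,\\
\Psi&=\mu_*,&\Psi_\theta&=-2\theta_*,&\Psi_{\theta\theta}&=\rho_* .
\end{aligned}
\end{equation}

The equilibria are given by $w=0$ and $\mB_n(\theta,0,\mu)=0$. At $(\theta_*,0,\mu_*)$ we have $\mB=0$ and $\partial_\theta\mB=-2\theta_*^2\neq0$. Hence there is a branch of equilibria $\theta_n(\mu)$ on a fixed interval around $\mu_*$, and it converges in $C^1$ to the local inverse of $\Psi$. The trace of the linearization along this branch is $\mA_n+n^{-1}\partial_w\mB_n$. It converges in $C^1$ to $A(\Psi^{-1}(\mu))$. By \eqref{values}, this limit vanishes at $\mu_*$ with derivative $-1/2$. So for large $n$ the trace has a zero $\mu_n\to\mu_*$, at which its derivative is negative. The determinant there is
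\[
\omega_n^2=-\frac1n\,\partial_\theta\mB_n=\frac{2\theta_*^2+o(1)}{n}>0 .
\]

It remains to check \eqref{lyap} at $\mu=\mu_n$, with $x=\theta-\theta_n(\mu_n)$. The coefficient $c_{03}$ is bounded, so $\omega_n^2c_{03}\to0$. Next,
\[
c_{21}\to\frac12A_{\theta\theta}=0,\qquad c_{11}\to A_\theta=\theta_*,\qquad c_{02}\to\cot\theta_*=\frac1{\theta_*}.
\]
The term $w\mA_n$ does not contribute to $c_{20}$, so $c_{20}=\partial_\theta^2\mB_n/(2n)$. The factor $1/n$ cancels in the quotient
\[
\frac{c_{20}}{\omega_n^2}=-\frac{\partial_\theta^2\mB_n}{2\,\partial_\theta\mB_n}\ \longrightarrow\ -\frac{2\Psi_\theta+\theta_*\Psi_{\theta\theta}}{2\theta_*\Psi_\theta}=-\frac1{\theta_*}+\frac{\rho_*}{4\theta_*}.
\]
Therefore $\ell\to\rho_*/4>0$, and the Andronov--Hopf theorem applies for every large $n$. We choose $\mu_n'$ so close to $\mu_n$ that the orbits stay in $\mU'$ and their periods are $(1+o(1))2\pi/\omega_n$. Since $\theta'=w$, the function $\theta$ is not constant on a nonconstant orbit. This completes the proof.
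\end{proof}

\begin{remark}
The term $\theta/\sin\theta$ in $\Psi$ comes from the crest that rests at $x=0$. Without it we would have $\Psi_{\theta\theta}(\theta_*)=0$, and $\ell$ would tend to zero. This is why we use three crests rather than two.
\end{remark}

\section{Completion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
Define $\nu_n$ and $\nu_n'$ by
\[
\frac1{\nu_n}=n+6+\frac{4\mu_n}{n^2},\qquad \frac1{\nu_n'}=n+6+\frac{4\mu_n'}{n^2}.
\]
Let $\nu\in(\nu_n',\nu_n)$, so that $\mu\in(\mu_n,\mu_n')$. By Propositions \ref{orbits} and \ref{surface}, system \eqref{system} has a periodic solution along which $X$ is not constant. It is real analytic in time because the system is analytic. We integrate $\dot c=3/\nu-9+\gamma$. By Propositions \ref{split} and \ref{fourier},
\[
\phi=-2\nu\log\big(e^cBQ\big)
\]
is then a real analytic, even solution of \eqref{MS} on $\T\times\R$, and $\phi_x$ is periodic in $t$. Its period is that of Proposition \ref{orbits} divided by $4\nu$, which gives the formula for $T$.

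Since $\rho\neq0$, the positive trigonometric polynomial $BQ$ has degree exactly $M=n+3$. Factoring it gives \eqref{poles}. By \eqref{Ql} with $l=n$ we have $\dot Q_n=(n\lambda-\gamma)Q_n$, so the mean of $\gamma$ over a period is $n\lambda$. The mean of $dc/dt$ is therefore
\[
\nu\Big(\frac3\nu-9+n\lambda\Big)=M-\nu M^2,
\]
and this gives the formula for $V$.

Finally, by Proposition \ref{nonlinear}, the poles of $\phi_x(\cdot,t)$ in the strip $|\imag x|\le2/n$ are exactly the points of $\mZ$, modulo $2\pi$. Their real parts cut $\T$ into three arcs, of lengths $X$, $X$ and $2\pi-2X$. These lengths are not all equal, because $\theta\ne0$. Hence no nontrivial translation of $\T$ preserves $\phi_x(\cdot,t)$, and the minimal spatial period is $2\pi$. The repeated length $X$ is the same for all translates of a profile. Since $X$ is not constant in time, the solution is pulsating.
\end{proof}

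\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix one $n$ for which Theorem \ref{thm:hopf} holds, and let $\delta=\nu_n-\nu_n'$. Set $\nu_0=\delta/2$ and $c_0=\delta/2$. For $0<\nu<\nu_0$, the number of positive integers $q$ such that $q\nu\in(\nu_n',\nu_n)$ is at least
\[
\frac\delta\nu-1\ge\frac{c_0}\nu>1 .
\]
For each such $q$, let $\phi$ be the solution given by Theorem \ref{thm:hopf} for the parameter $q\nu$. Then
\[
\phi^{(q)}(x,t)=\frac1q\,\phi(qx,qt)
\]
solves \eqref{MS} with the parameter $\nu$. It is real analytic, even and pulsating, and its minimal spatial period is $2\pi/q$. This completes the proof.
\end{proof}

\backmatter

\end{document}
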